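\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\sssec}{\subsubsection{}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Whit}{\on{Whit}}
\newcommand{\Fl}{\on{Fl}}
\newcommand{\St}{\on{St}}
\newcommand{\Opm}{\on{Op}^{\on{mer}}}
\newcommand{\Opf}{\on{Op}^{\on{mon-free}}}
\newcommand{\LSm}{\on{LS}^{\on{mer}}}
\newcommand{\gmod}{\hat{\mathfrak g}\on{-mod}_{\on{crit}}}
\newcommand{\cG}{\check G}
\newcommand{\cB}{\check B}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\cn}{\check{\mathfrak n}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
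\newcommand{\bQ}{\mathbf Q}
\newcommand{\bW}{\mathbf W}

\title{A Short Proof of the Iwahori Fundamental Local Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of Nam's theorem that the Iwahori Fundamental Local Equivalence is a Hecke-equivariant equivalence of factorization module categories. Full faithfulness comes from one adjunction and a bound on standard objects. Essential surjectivity then follows by looking at supports. The argument needs no temperedness, no comparison of relative tensor products and no character computation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation}

\sssec
The Fundamental Local Equivalence (FLE) of \cite{GLC2} identifies the Kazhdan-Lusztig category at the critical level with ind-coherent sheaves on monodromy-free opers. It is an equivalence of factorization categories, and in this form it enters the proof of the geometric Langlands conjecture.

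\sssec
With Iwahori level structure at a point $x_0$, the role of monodromy-free opers is taken by
$$Y=\Opm\underset{\LSm}{\times}\cn/\cB .$$
At a single point, and for central characters given by nilpotent opers, a description of this kind is due to Frenkel and Gaitsgory \cite{FG09}. The general statement is due to Nam \cite{Nam}, and we know of no other proof of it.

\sssec
Nam follows the spherical argument of \cite{GLC2}. Both sides are tensored with the Whittaker module over the affine Hecke category, and the two tensor products are compatibly embedded in $\IndCoh^*(\Opm)$. To match the images, the Drinfeld-Sokolov reduction of every Verma module is determined, using a Lie algebroid and two character computations. Finally both sides are shown to be tempered, so that tensoring has lost nothing. This requires an upper bound on the amplitude of global sections on the affine flag variety.

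\sssec
We compare $\Hom$ complexes directly instead. Write $F$ for the functor at $x_0$, and view Hecke operators $h$ as coherent complexes on the Steinberg stack $\St$. Consider
$$\Hom(h\star c',c)\longrightarrow\Hom(F(h\star c'),Fc).$$
For $h=\cO_{\St}$ this is an isomorphism by an adjunction. The monoidal unit can be approximated by line bundles on $\St$, and the error goes off to infinite cohomological degree because global sections are \emph{left} exact. So $F$ is fully faithful.

Proving this first removes the need to compute any Drinfeld-Sokolov reduction. A fully faithful $F$ cannot shrink the support of a Verma module over the center, and these supports cover the image of $Y$.

\subsection{Main Results}

\sssec
We prove the following theorem of \cite{Nam}, in the same generality.

\begin{thm}\label{main}
The morphism of pairs
$$\on{IFLE}:(\on{KL}(G)_{\on{crit}},\on{IKL}(G)_{\on{crit}})\longrightarrow(\IndCoh^*(\Opf),\IndCoh^*(Y))$$
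is an equivalence in $\on{FactModCat}_{x_0}$. It is equivariant with respect to the monoidal equivalence
$$\on{B}:(\on{Sph}_G,\on{Aff}_G)\simeq(\on{Sph}^{\on{spec}}_{\cG},\on{Aff}^{\on{spec}}_{\cG}).$$
\end{thm}

\sssec
The statement presupposes several constructions of \cite{Nam}: the categories and their Hecke actions, the equivalences $\on{AB}$ and $\on{B}$, and the approximation by factorization modules through which $\on{IFLE}$ is defined. We take these as given and do not reprove them. Some of them rest on forthcoming work of Bogdanova, Chen and Gaitsgory. Subsection \ref{characters} lists what we use about them.

We use no result of \cite[\S\S4.2--4.4]{Nam}, where the theorem is proved. We also prove the equivariance, which appears there as a remark in \S4.1.

\sssec
Several ideas are borrowed. Reducing to one point by means of compactness is the strategy of \cite{GLC2} and \cite{Nam}. Testing compactness after twisting by line bundles is credited in \cite{Nam} to Lin Chen. Lifting equivariance from factorization modules follows \cite[Appendix E]{GLC2}, and Lemma \ref{proper} is a standard use of ind-properness, as in \cite{FG06,BZGO}.

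Combining perfect approximation with a cohomological estimate goes back to Bezrukavnikov \cite{Bez}. Dhillon and Taylor \cite{DT} obtain such an estimate from finitely many objects indexed by the Weyl group, and Lemma \ref{amplitude}(a) is in that spirit. Proposition \ref{oneoperator} adapts the categorical trick of \cite[Lemma A1.1.1]{Joh}.

\subsection{The Structure of the Paper}

\sssec
Section \ref{prelim} collects the inputs. Section \ref{compactness} shows that $\on{IFLE}$ preserves compact objects, which reduces the equivalence to the fiber at $x_0$. Section \ref{equivariance} proves the equivariance, and Section \ref{pointwise} treats the fiber.

\section{Preliminaries}\label{prelim}

\subsection{Main Characters}\label{characters}
This subsection recalls the objects that occur in Theorem \ref{main}.

\sssec
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Let $X$ be a smooth connected projective curve and $x_0\in X$ a closed point. A \emph{pair} is a factorization category with a factorization module category at $x_0$, and morphisms of pairs are lax unital. Opers and local systems are for $\cG$. We suppress the twist by $\rho(\omega_X)$. Degrees are cohomological, and $\Hom$ denotes the complex of maps.

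\sssec
Write $F:\bM\to\bN$ for the morphism $\on{IFLE}$, and put
$$\bH=(\on{Sph}_G,\on{Aff}_G),\qquad\bQ=(\on{Rep}(\cG),\QCoh(\cn/\cB)),\qquad\bW=\IndCoh^*(\Opm).$$
We denote a pair and its second component by the same letter.

Over $\on{Ran}_{x_0}$, the stack $\cn/\cB$ classifies $\cG$-bundles on the multi-disc with a $\cB$-reduction at $x_0$ and a connection. The connection is regular away from $x_0$, and at $x_0$ it has a first order pole with residue in $\cn$. The monoidal pair $\bQ$ is rigid, with global sections functor $\Gamma$. We have projections
$$\Opm\overset{\pi}{\longleftarrow}Y\overset{q}{\longrightarrow}\cn/\cB .$$
The ind-scheme $Y$ is ind-placid, so $\bN$ is compactly generated by coherent complexes. The category $\bM$ is compactly generated by modules induced from the Iwahori subgroup $I$. At $x_0$ these generators can be taken to be the Verma modules $\mathbb M^\lambda$, for $\lambda$ an integral weight.

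\sssec\label{hecke}
The equivalence $\on{B}$ identifies $\bH$ with its spectral counterpart, and $\on{AB}:\Whit^!(\Fl)\simeq\bQ$ is $\bH$-linear \cite[\S\S2--3]{Nam}. Push-forward along the diagonal is a monoidal functor $\bQ\to\bH$, through which $\bQ$ acts on every $\bH$-module.

The functor $\on{AB}$ is defined by matching two functors to $\on{Rep}(\check T)$: the $!$-fibers at the points $t^\lambda$, and push-forward along $\cn/\cB\to\on{pt}/\check T$. It therefore has the usual normalization:
\begin{itemize}
\item $\Gamma\circ\on{AB}$ is the $!$-fiber at the base point of $\Fl$;
\item at $x_0$, convolution with the Wakimoto sheaf $J_\lambda$ becomes tensoring with $\cO(\lambda)$.
\end{itemize}
By duality $\Whit_*(\Fl)\simeq\bQ$ as right $\bH$-modules, and the class $p$ of the delta sheaf at the base point corresponds to $\cO$. In particular, $p$ is compact.

\sssec\label{theta}
The pair $\bH$ acts on $\bN$ by spectral convolution. The morphism $q_*:\bN\to\bQ$ is $\bH$-linear, and compact objects of $\bH$ preserve the class of bounded below objects of $\bN$. Let $R$ be the image under $q_*$ of the factorization unit. Then $q_*$ enhances to
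$$\Theta:\bN\longrightarrow R\on{-FactMod}(\bQ),$$
which is an equivalence on bounded below objects \cite[\S\S1.5, 4.1]{Nam}.

\sssec\label{defF}
In \cite[\S4.1]{Nam}, $\Theta$ is used to extend the $\bQ$-action on $\bM$ to an action of $\IndCoh^!(Y)$. Then $F$ is defined as the $\IndCoh^!(Y)$-linear lift of the Drinfeld-Sokolov functor $\Psi:\bM\to\bW$ recalled below. We need only three features of this definition:
\begin{itemize}
\item the first component of $F$ is $\on{FLE}$;
\item $F$ is $\bQ$-linear;
\item $\pi_*\circ F\simeq\Psi$.
\end{itemize}

\subsection{Known Results}
Here are the results that we quote from earlier literature.

\sssec\label{skryabin}
The functor $\on{FLE}$ is an equivalence of unital factorization categories \cite{GLC2}. Drinfeld-Sokolov reduction gives an equivalence of factorization categories
$$\Whit_*(\gmod)\simeq\bW$$
by the affine Skryabin theorem \cite{Ras}, \cite[\S\S4--5]{GLC2}. This equivalence is linear over the Feigin-Frenkel center, whose action commutes with $LG$. The functor $\Psi$ is the projection to $\Whit_*$ followed by this equivalence, so $\Psi(c)=p\star c$. Put $\on{DS}=\Gamma(\Opm,\Psi(-))$.

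\sssec\label{verma}
Let $Z_\lambda\subset\Opm_{x_0}$ be the closed subscheme of opers with regular singularity and residue the class of $-\lambda-\rho$. The center acts on $\mathbb M^\lambda$ through an isomorphism $\cO(Z_\lambda)\simeq\on{End}(\mathbb M^\lambda)$ \cite[Corollary 13.3.2]{FG06}. For $\lambda+\rho$ dominant, $Z_\lambda$ is the scheme of $\lambda$-nilpotent opers \cite[Theorem 2.9.1]{FG06}.

Every field-valued point in the image of $\pi_{x_0}$ lies in some $Z_\lambda$. Indeed, the Borel reduction of the oper extends over the disc inside the given logarithmic extension, and this presents the oper as a $\lambda$-nilpotent one.

\sssec\label{standard}
Let $j_{w,!}$ and $j_{w,*}$ be the standard and costandard objects of $\bH_{x_0}$, for $w$ in the extended affine Weyl group. The objects $j_{w,!}$ and $j_{w^{-1},*}$ are mutually inverse. We have $j_{w,*}\star j_{w',*}\simeq j_{ww',*}$ when lengths add, and $j_{t^\lambda,*}=J_\lambda$ for $\lambda$ dominant \cite{AB}. Compact objects of $\bH_{x_0}$ are dualizable, so they preserve compactness in any module category.

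\sssec\label{thomason}
Let $v,v'$ be perfect complexes on an affine scheme with $\on{supp}v'\subset\on{supp}v$. Then $v'$ lies in the thick subcategory generated by $v$ \cite[Lemma 3.14]{Tho}.

The same follows for compact objects of $\bW_{x_0}$. Indeed, $\Opm_{x_0}$ is an increasing union of spectra of polynomial rings, and a compact object is the push-forward of a perfect complex on one of them. Such a complex involves finitely many variables, so its support has finitely many irreducible components.

\section{Compactness}\label{compactness}

In this section $S\subset X^n$ is an affine open subset, mapped to $\on{Ran}_{x_0}$ by adjoining $x_0$. We work with the $\QCoh(S)$-linear categories of sections over $S$. Since the residue fields generate $\QCoh(S)$, an object vanishes if its fibers at all field-valued points do.

\subsection{Detecting Compact Objects}
We construct one functor $\bN\to\bW$ that detects both vanishing and compactness.

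\sssec
Let $\cg^\wedge$ be the formal completion of $\cg$ along the nilpotent cone. Define $Y_0$ in the same way as $Y$, but with no $\cB$-reduction and with residue in $\cg^\wedge$. Then $Y=Y_0\times_{\cg/\cG}\cn/\cB$, and $\pi$ factors as
$$Y\overset{i}{\longrightarrow}P\overset{r}{\longrightarrow}Y_0\overset{\nu}{\longrightarrow}\Opm .$$
Here $r$ is the flag bundle of the fiber at $x_0$, and $i$ is a closed embedding, base changed from $\cn/\cB\to\cg/\cB$.

\begin{lem}\label{embeddings}
The functors $i_*$ and $\nu_*$ are conservative and detect compactness. For $S=\{x_0\}$, the functor $\nu_*$ is fully faithful.
\end{lem}

\begin{proof}
First work at a single point of $X$. The map
$$\cg^\wedge/\cG\to\LSm,\qquad a\mapsto d+a\,dt/t$$
is a formally \'etale monomorphism. This follows from the uniqueness of the Deligne extension and the invertibility of $t\partial_t+\on{ad}(a)$ on $t^m\cg$ for $m\neq0$. Its base change $\on{Op}^\wedge\to\Opm$ is thus a formal completion, and push-forward along it is fully faithful. At $x_0$ this map is $\nu$.

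The map $\Opm\to\LSm$ is formally smooth, because its relative tangent complex
$$\nabla:(\cg/\cn)(\!(t)\!)\longrightarrow(\cg/\check{\mathfrak b})(\!(t)\!)\,dt$$
is split surjective by the transversality condition on opers. Hence $Y$, $\on{Op}^\wedge$ and $\Opf$ are formally smooth at a single point. Note also that $\Opf$ is closed in $\on{Op}^\wedge$.

Now work over $S$. Extensions of a bundle to the multi-disc are parametrized by the affine Grassmannian of $\cG$, and the conditions on the connection are ind-closed. So $\nu$ is ind-proper and locally of finite presentation. Over a field-valued point of $S$, factorization writes $Y_0$ as $\on{Op}^\wedge$ at $x_0$ times a copy of $\Opf$ at each other point. Each geometric fiber of $\nu$ is therefore empty or a reduced point, so $\nu$ is an ind-closed embedding.

Conservativity can be checked over field-valued points of $S$. By the above, it then suffices to treat a closed embedding $f:Z\to Z'$ with $Z$ formally smooth. The question is local, so assume that $Z'$ is ind-affine. We may replace $Z'$ by its formal completion along $Z$, since push-forward from the completion is fully faithful. Lifting step by step along a countable exhaustion of $Z'$, formal smoothness gives a retraction $s:Z'\to Z$. Then $s_*f_*=\on{id}$, so $f_*$ is conservative.

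Finally, $i_*$ and $\nu_*$ are t-exact. As they are conservative, an object with compact image is bounded. Its cohomology sheaves are coherent because their push-forwards are, so it is compact.
\end{proof}

\begin{prop}\label{detect}
There is a finite sum $\cE$ of line bundles $\cO(\mu)$ such that
$$T=\pi_*(\cE\otimes-):\bN\to\bW$$
is conservative and detects compactness.
\end{prop}

\begin{proof}
The stack $\cB\backslash\cG/\cB$ is smooth, and it is affine over $\on{pt}/\cB\times\on{pt}/\cB$. So the structure sheaf of its closed orbit lies in the thick subcategory generated by finitely many line bundles $\cO(\lambda,\mu)$. Let $\cE$ be the sum of the $\cO(\mu)$ that occur.

View these sheaves as kernels acting on $\IndCoh^*(P)$. The closed orbit gives the identity functor. So any $u\in\IndCoh^*(P)$ lies in the thick subcategory generated by the objects
$$\cO(\lambda)\otimes r^*r_*(\cO(\mu)\otimes u).$$
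Thus $r_*(\cE\otimes-)$ is conservative and detects compactness. Now apply Lemma \ref{embeddings}.
\end{proof}

\subsection{IFLE Preserves Compact Objects}
The input on the Kac-Moody side is the ind-properness of $\Fl$.

\begin{lem}\label{proper}
For compact $c\in\bM$, the functor
$$\gamma_c:\on{D-mod}_{\frac12}(\Fl)\to\gmod,\qquad\mathcal F\mapsto\mathcal F\star c$$
has a continuous $LG$-equivariant right adjoint.
\end{lem}

\begin{proof}
Put $\mathcal C=\gmod$ and take tensor products over $\QCoh(S)$. The functor $\gamma_c$ is the composite
\begin{align*}
\on{D-mod}_{\frac12}(\Fl)\xrightarrow{\ \on{id}\otimes c\ }\on{D-mod}_{\frac12}(\Fl)\otimes\mathcal C^I&\longrightarrow(\on{D-mod}_{\frac12}(LG)\otimes\mathcal C)^I\\
&\simeq\on{D-mod}(\Fl)\otimes\mathcal C\longrightarrow\mathcal C .
\end{align*}
The first arrow has a continuous right adjoint because $c$ is compact. The second forgets from $I\times I$ to the diagonal, and its right adjoint is $*$-averaging. The last is de Rham push-forward along the ind-proper $\Fl$, and its right adjoint is $!$-pullback. All of these adjunctions are $LG$-equivariant.
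\end{proof}

\begin{prop}\label{compact}
The functor $F$ preserves compact objects.
\end{prop}

\begin{proof}
Let $c$ be compact. Applying $\Whit_*$ to the adjunction of Lemma \ref{proper} shows that $-\star c:\Whit_*(\Fl)\to\bW$ preserves compact objects. Since $p$ is compact, so is $\Psi(c)=p\star c$.

By \ref{defF} we have $TF(c)\simeq\Psi(\cE\star c)$. The object $\cE\star c$ is compact because $\cE$ is dualizable. So $TF(c)$ is compact, and Proposition \ref{detect} applies.
\end{proof}

\subsection{Reduction to the Fiber at \texorpdfstring{$x_0$}{x0}}
The following proposition will be proved in Section \ref{pointwise}.

\begin{prop}\label{fiber}
The functor $F_{x_0}$ is an equivalence.
\end{prop}

\sssec\label{reduction}
Let us deduce that $F$ is an equivalence of pairs. By Proposition \ref{compact}, $F_S$ has a continuous right adjoint. This adjoint is $\QCoh(S)$-linear because $\QCoh(S)$ is rigid. So the invertibility of the unit and counit can be tested at field-valued points of $S$. There $F$ is the tensor product of $F_{x_0}$ with copies of $\on{FLE}$, hence an equivalence.

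It remains to see that $F$ is strictly unital, and this does not use Proposition \ref{fiber}. At a field-valued point, the lax unital structure is induced by the map $\mathbf 1\to\on{FLE}(\on{Vac})$ at the inserted points. That map is invertible.

\section{Equivariance}\label{equivariance}

\subsection{The Whittaker Pairing}
We first find an $\bH$-linear structure on $\Theta F$.

\sssec
Consider the pairing $(\mathcal F,c)\mapsto\Gamma(\Opm,\mathcal F\star c)$ between $\Whit_*(\Fl)$ and $\bM$. It is $\bH$-balanced, so it defines an $\bH$-linear morphism of pairs
$$\Phi:\bM\longrightarrow\Whit^!(\Fl)\simeq\bQ .$$
By \ref{hecke}, we have $\Gamma\circ\Phi\simeq\on{DS}$.

\begin{lem}\label{pairing}
The morphisms $\Theta$ and $\Theta F$ carry natural $\bH$-linear structures.
\end{lem}

\begin{proof}
Let $\on{coact}:\bM\to\bQ\otimes\bM$ be the right adjoint of the action. By rigidity, any $\bQ$-linear morphism $\phi:\bM\to\bQ$ commutes with coactions, so
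$$\phi\simeq(\on{id}\otimes\,\Gamma\phi)\circ\on{coact}.$$
Both $\Phi$ and $q_*F$ are $\bQ$-linear, and both give $\on{DS}$ after applying $\Gamma$. Hence $q_*F\simeq\Phi$.

Passing to factorization modules over the image of the unit is functorial in lax unital morphisms and compatible with tensor products. It therefore takes $\bH$-linear morphisms to $\bH$-linear morphisms. Applied to $q_*$ it gives $\Theta$, and applied to $\Phi\simeq q_*F$ it gives $\Theta F$.
\end{proof}

\subsection{IFLE is Equivariant}
We now remove $\Theta$.

\begin{prop}\label{linear}
The $\bH$-linear structure on $\Theta F$ lifts uniquely to $F$.
\end{prop}

\begin{proof}
Take sections over $X^n_{\on{dR}}$. There $\bH$ is an ind-completion by definition, and we need no ULA property of its generators. The categories $\bM$ and $\bN$ are compactly generated by objects induced from compact objects over $X^n$, so $F$ still preserves compactness.

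If $u'\in\bN$ is bounded below, then $\Hom(u,u')\simeq\Hom(\Theta u,\Theta u')$ for compact $u$ by \ref{theta}, and hence for all $u$. Let $f,f'$ be continuous functors from a compactly generated category to $\bN$, and suppose that $f'$ takes compact objects to bounded below ones. It follows that
\begin{equation}\label{lift}
\on{Maps}(f,f')\simeq\on{Maps}(\Theta f,\Theta f').
\end{equation}

An oplax linear structure on $F$ consists of transformations
$$F(h_1\star\dots\star h_m\star c)\longrightarrow h_1\star\dots\star h_m\star F(c)$$
of functors on $\bH^{\otimes m}\otimes\bM$, with tensor products taken over $k$, together with coherent homotopies between such transformations. By Proposition \ref{compact} and \ref{theta}, the target functors satisfy the hypothesis of \eqref{lift}. So the linear structure on $\Theta F$ lifts uniquely to an oplax one on $F$.

The compatibilities with the $\on{D-mod}(X^n)$-action, restriction to diagonals, factorization and unit insertion lift by \eqref{lift} as well. Indeed, the relevant targets are obtained from those above by operations that preserve bounded below objects.

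It remains to show that $F(h\star c)\to h\star F(c)$ is invertible. This can be tested at field-valued points. By factorization we may work at a single point of $X$, and by continuity we may take $h$ and $c$ compact there. Then $h\star c$ is compact, so both sides are bounded below. The map becomes invertible after applying $\Theta$, so it is invertible.
\end{proof}

\section{The Pointwise Equivalence}\label{pointwise}

From now on all categories are taken at $x_0$. We identify $\bH$ with $\IndCoh(\St)$ by means of $\on{B}$, where
$$\St=\cn/\cB\underset{\cg/\cG}{\times}\cn/\cB .$$
The t-structure on $\bH$ is the standard one on $\IndCoh(\St)$. Put $A=\cO_{\St}$, which is a compact object of $\bH$.

\subsection{One Hecke Operator}
We show that $F$ is fully faithful on maps out of the objects $A\star c'$.

\begin{lem}\label{adjunction}
Let $c'\in\bM$ be compact and let $u'\in\bN$. There are isomorphisms
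$$\Hom(\Psi c',\Psi c)\simeq\Hom(A\star c',c),\qquad\Hom(\pi_*u',\pi_*u)\simeq\Hom(A\star u',u),$$
natural in $c\in\bM$ and in $u\in\bN$ respectively.
\end{lem}

\begin{proof}
Define $K\in\bH$ by $\Hom(h,K)=\Hom(h\star c',c)$. The image of $K$ in the unrenormalized Hecke category is $\gamma_{c'}^R(c)$, where $\gamma_{c'}^R$ is the right adjoint from Lemma \ref{proper}. An $LG$-equivariant endofunctor of $\on{D-mod}_{\frac12}(\Fl)$ is right convolution with its value on the delta sheaf. Hence $\gamma_{c'}^R\gamma_c\simeq-\star K$.

Now apply $\Whit_*$ and use \ref{hecke}. We obtain
$$\Hom(p\star c',p\star c)\simeq\Hom(p,p\star K)\simeq\Gamma(\St,K)\simeq\Hom(A,K)\simeq\Hom(A\star c',c).$$

For the second isomorphism, write $\pi=\nu\circ\pi_0$. The functor $\nu_*$ is fully faithful by Lemma \ref{embeddings}. The map $\pi_0$ is a base change of the proper quasi-smooth map $\cn/\cB\to\cg/\cG$. So $\pi_{0*}$ has a left adjoint $\pi_0^*$, and $\pi_0^*\pi_{0*}\simeq A\star-$ by base change.
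\end{proof}

\begin{prop}\label{oneoperator}
For compact $c',c\in\bM$, the map
$$\Hom(A\star c',c)\longrightarrow\Hom(F(A\star c'),Fc)$$
is an isomorphism.
\end{prop}

\begin{proof}
Put $L=A\star c'$, $L'=A\star Fc'$ and $v=\Psi c'\simeq\pi_*Fc'$. By Lemma \ref{adjunction}, $L$ corepresents $\Hom(v,\Psi(-))$ and $L'$ corepresents $\Hom(v,\pi_*(-))$. The universal map $v\to\Psi L\simeq\pi_*FL$ therefore gives a map $\alpha:L'\to FL$. By construction, the composite
\begin{equation}\label{composite}
\Hom(L,c)\overset{F}{\longrightarrow}\Hom(FL,Fc)\overset{\alpha^*}{\longrightarrow}\Hom(L',Fc)
\end{equation}
is an isomorphism, since both ends are $\Hom(v,\Psi c)$. It suffices to prove that $\alpha$ is invertible.

Proposition \ref{linear} provides some isomorphism $\theta:L'\simeq FL$, which we do not need to compare with $\alpha$. Taking $c=L$ in \eqref{composite} gives $\theta=F(e)\circ\alpha$ for some $e$. So $\alpha$ is split injective, and
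$$L'\simeq FL\simeq L'\oplus\on{cone}(\alpha).$$
These complexes are coherent. Comparing the dimensions of the fibers of their cohomology sheaves, Nakayama's lemma gives $\on{cone}(\alpha)=0$.
\end{proof}

\subsection{Standard Objects}
Next we establish bounds that are uniform in the affine Weyl group.

\sssec\label{bounded}
The stack $\cn/\cB$ is smooth, and it is proper over $\cg/\cG$. So there is a constant $a$ with the following property. If two coherent complexes lie in degrees $[m_1,m_2]$ and $[m_1',m_2']$, their convolution lies in degrees
$$[m_1+m_1'-a,\ m_2+m_2'+a].$$
This holds for the action of $\bH$ both on itself and on $\bN$.

\begin{lem}\label{amplitude}
\textup{(a)} There is an integer $d$ such that every $j_{w,!}$ and every $j_{w,*}$ lies in degrees $[-d,d]$.

\textup{(b)} For compact $c\in\bM$, the objects $j_{w,*}\star c$ are bounded below uniformly in $w$.
\end{lem}

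\begin{proof}
(a) By \ref{hecke}, the push-forward of $J_\lambda$ along $\St\to\cn/\cB\times\cn/\cB$ is the kernel of $\cO(\lambda)\otimes-$, which lies in degree $0$. This map is affine, so $J_\lambda$ lies in degree $0$.

By \ref{standard}, multiplying $w$ on either side by a finite simple reflection $s$ convolves $j_{w,*}$ with $j_{s,*}$ or its inverse. Every double coset of the finite Weyl group contains a dominant translation. So every $j_{w,*}$ has the form $b\star J_\lambda\star b'$, with $b$ and $b'$ in a fixed finite set of invertible objects. Taking inverses gives the same for $j_{w,!}$. Now apply \ref{bounded}.

(b) We may assume that $c=\mathbb M^\lambda$. The functor $-\star\mathbb M^\lambda$ is derived global sections on $\Fl$ with a line bundle twist, since both functors are $LG$-equivariant and send the delta sheaf to $\mathbb M^\lambda$. It is therefore left t-exact for the D-module t-structure, in whose heart $j_{w,*}$ lies.
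\end{proof}

\begin{lem}\label{filtration}
A compact object $K\in\bH^{\leq-m}$ is a finite iterated extension of objects $j_{w,!}[l]$ with $l\geq m-d$.
\end{lem}

\begin{proof}
View $K$ as an $I$-equivariant complex on $\Fl$. Filter it first by orbits, and then by the truncations of its $*$-restrictions to the orbits. The stabilizers are connected, so the pieces are sums of objects $j_{w,!}[l]$.

Fix $w$, and let $l$ be the smallest shift that occurs for it. Projection to the top cohomology sheaf on that orbit gives a nonzero map $K\to j_{w,*}[l]$. By Lemma \ref{amplitude}(a), $\Hom(K,j_{w,*})$ lies in degrees $\geq m-d$. Hence $l\geq m-d$.
\end{proof}

\subsection{IFLE is Fully Faithful}
We combine the two preceding subsections.

\begin{prop}\label{ff}
The functor $F$ is fully faithful.
\end{prop}

\begin{proof}
Since $F$ preserves compact objects, it is enough to consider maps between compact objects $c'$ and $c$. For compact $h\in\bH$, put
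$$C(h)=\on{cone}\bigl(\Hom(h\star c',c)\longrightarrow\Hom(F(h\star c'),Fc)\bigr).$$
This is an exact contravariant functor of $h$. We must show that $C(\mathbf 1)=0$.

First, $C$ vanishes on the line bundles $\cO(\lambda,\mu)=\cO(\lambda)\star A\star\cO(\mu)$ on $\St$. This is Proposition \ref{oneoperator} applied to $\cO(\mu)\star c'$ and $\cO(-\lambda)\star c$.

Second, there is an integer $e$ such that $C(j_{w,!})$ lies in degrees $\geq-e$ for all $w$. Indeed, the two terms of the cone are
$$\Hom(c',j_{w^{-1},*}\star c)\qquad\text{and}\qquad\Hom(j_{w,!}\star Fc',Fc).$$
The objects $c'$, $Fc'$ and $Fc$ are compact, hence bounded. The first term is uniformly bounded below by Lemma \ref{amplitude}(b). The second is uniformly bounded below by Lemma \ref{amplitude}(a) and \ref{bounded}.

Finally, $\St$ is the quotient by $\cG$ of a quasi-smooth derived scheme that is projective over $\cg$. By Serre's theorem and the reductivity of $\cG$, any coherent complex in degrees $\leq0$ receives a map from some $V\otimes\cO(\lambda,\mu)$ that is surjective on $H^0$. Here $V$ is a finite-dimensional representation of $\cG$, so the source is an extension of line bundles. Iterating, we get for each $m$ a triangle
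$$P_m\longrightarrow\mathbf 1\longrightarrow K_m$$
in which $P_m$ is a finite extension of shifted line bundles and $K_m$ is coherent in degrees $\leq-m$.

The first step gives $C(\mathbf 1)\simeq C(K_m)$. By Lemma \ref{filtration} and the second step, $C(K_m)$ lies in degrees $\geq m-d-e$. As $m$ is arbitrary, $C(\mathbf 1)=0$.
\end{proof}

\subsection{IFLE is Essentially Surjective}
It remains to look at supports.

\begin{lem}\label{support}
The support of the compact object $TF(\mathbb M^\lambda)\simeq\Psi(\cE\star\mathbb M^\lambda)$ contains $Z_\lambda$.
\end{lem}

\begin{proof}
Let $z$ be a function on $\Opm$ that vanishes on this support, and view it as an element of the center. The functor $TF\simeq\Psi(\cE\star-)$ is continuous and linear over the center, so
$$TF(\mathbb M^\lambda[z^{-1}])\simeq TF(\mathbb M^\lambda)[z^{-1}]=0.$$
Both $T$ and $F$ are conservative, by Propositions \ref{detect} and \ref{ff}. Hence $\mathbb M^\lambda[z^{-1}]=0$. Since $\mathbb M^\lambda$ is compact, $z$ acts nilpotently on it. By \ref{verma}, $z$ vanishes on $Z_\lambda$.
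\end{proof}

\begin{proof}[Proof of Proposition \ref{fiber}]
Let $\bW'\subset\bW$ be the cocomplete stable subcategory generated by the objects $\Psi(c)$ with $c$ compact.

Let $u\in\bN$ be compact. The support of $\pi_*u$ has finitely many generic points, and each lies in some $Z_\lambda$ by \ref{verma}. By Lemma \ref{support}, this support is contained in that of a finite sum of objects $\Psi(\cE\star\mathbb M^\lambda)$. So $\pi_*u\in\bW'$ by \ref{thomason}. It follows that $T$ takes values in $\bW'$.

Now let $u\in\bN$ be right orthogonal to the image of $F$. For compact $c\in\bM$, Lemma \ref{adjunction} and Proposition \ref{linear} give
$$\Hom(\Psi c,Tu)\simeq\Hom(A\star Fc,\cE\otimes u)\simeq\Hom(F(\cE^\vee\star A\star c),u)=0.$$
So $Tu$ both belongs to $\bW'$ and is right orthogonal to it. Hence $Tu=0$, and $u=0$ by Proposition \ref{detect}. Thus $F$ is a continuous fully faithful functor whose image has zero right orthogonal, so it is an equivalence.
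\end{proof}

\sssec
By \ref{reduction}, $\on{IFLE}$ is an equivalence of pairs, and by Proposition \ref{linear} it is equivariant with respect to $\on{B}$. This proves Theorem \ref{main}. \qed

\end{document}
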